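# Optimal (r,δ)-locally recoverable codes from one polynomial congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo, Hernando and Martín-Cruz use subfield-subcodes of monomial-Cartesian codes to construct optimal $q$-ary $(r,\delta)$-locally recoverable codes with repair groups of size $q+1$ or $q+2$. We give a one-page proof of their main theorems, apart from one family that we show does not exist. The basic code consists of the tuples of polynomials whose sum is divisible by a fixed polynomial without roots. The proof stays in $\mathbb F_q$ and needs none of the original divisibility, gcd or parity hypotheses. For the exceptional family, we prove that the best possible distance is always exactly one less than claimed.

## 1. Introduction

All codes are linear over $F=\mathbb F_q$. Let $r\ge1$ and $\delta\ge2$, and put
$$L=r+\delta-1 .$$
A code is an *$(r,\delta)$-LRC* if every coordinate lies in a *repair group*: a set of at most $L$ coordinates on which each codeword has weight $0$ or at least $\delta$. By [2], an $(r,\delta)$-LRC with parameters $[n,k,d]$ satisfies
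$$d\le n-k+1-\left(\lceil k/r\rceil-1\right)(\delta-1). \tag{1}$$
It is *optimal* if equality holds. For completeness, (1) is reproved after Lemma 3.

### 1.1 The statement to be proved

The main results of [1] are Theorems 4.11, 4.12, 4.16 and 4.17. All references are to the arXiv text. We write $q\ge4$ for the alphabet size, called $p^h$ there. We write $N$ for the number of repair groups, called $n'$ or $n_1\cdots n_{m-1}$ there.

Under various divisibility and gcd conditions on $N$, the four theorems assert that the following optimal LRCs exist. In (B)–(E), $q$ is even and $L=q+2$.

**(A)** (4.11 and 4.16.) Parameters $[NL,\,Nr-e,\,\delta+e]$ with $L=q+1$, in two cases:

- $r=2z+1$ and $e\in\{0,2(z-t)\}$, where $0\le t<z\le\lfloor q/2\rfloor-1$ and $2t\ge4z-q-1$.
- $q$ is even and $r=2u+2$ with $0\le u\le q/2-2$. Either $e=0$, or $e=2(u-v)$ with $0\le v<u$ and $2v\ge4u-q$.

**(B)** (4.12, items 1, 2 of the first list and item 3 of the second; 4.17, items 1, 3.) Locality $(3,q)$ and parameters $[NL,\,3N-e,\,q+e]$, with $e\in\{0,2\}$.

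**(C)** (4.12, items 1, 2 of the second list.) Locality $(3,q)$ and parameters $[NL,\,3j+1,\,(N-j)L]$. The hypotheses imply $N\le q$ and $\max\{1,N-q/2\}\le j<N$.

**(D)** (4.12, items 3, 4 of the first list; 4.17, item 2.) Locality $(q-1,4)$ and parameters $[NL,\,N(q-1),\,4]$.

**(E)** (4.12, item 5; 4.17, item 4.) Locality $(q-1,4)$ and parameters $[NL,\,N(q-1)-e,\,4+e]$. Here $e=2z-3\in\{1,3\}$, and $q\ge8$ if $e=3$.

The distance printed as $2h+3-b$ in Theorem 4.12 is read as $2^h+3-b$, the value forced by optimality.

### 1.2 Previously known proofs

The proof in [1] evaluates monomials on a grid over an extension field. It descends to $\mathbb F_q$ using cyclotomic sets, trace maps and Delsarte's theorem, and estimates distances using the footprint bound and shifted exponent sets. It covers fourteen bivariate cases. The multivariate proofs are omitted as parallel.

A shorter route can be assembled from other work.

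- Luo, Ezerman and Ling [3] turn a nested pair of MDS codes into optimal LRCs with $N\le q$, including codes of the shape (C). They use the distance theorem for matrix-product codes and matrices that are nonsingular by columns.
- Wang and Yang [4, Theorem 1] obtain the shape $[NL,Nr-e,\delta+e]$ for all $N$ from such a pair, by a case analysis of the columns of a block parity-check matrix. They also give (D) explicitly. Cao and Zhou [5] give a related matrix-product criterion.
- Ezerman, Jitman, Kiah and Ling [6] construct nested MDS pairs of length $q+1$ from multiples of an irreducible polynomial. For length $q+2$ there is the classical hyperoval code; see [14].

I have not seen these combined into a proof of (A)–(D). Their combination is nevertheless the simplest prior route I know, and I take it as the benchmark.

### 1.3 What is new

The first contribution is a single construction, with a direct proof, for all of (A), (B) and (C).

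**Theorem 1.** *Suppose that $L=q+1$, or that $q$ is even and $(L,r)=(q+2,3)$. Let $e,m,N$ be integers with*
$$0\le e<r,\qquad e\ne1,\qquad 1\le m\le N,\qquad me\le\delta .$$
*If $m>1$, assume also that $e=r-1$ and $N\le q$. Then there is an optimal $(r,\delta)$-LRC over $\mathbb F_q$ with parameters*
$$[\,NL,\ (N-m+1)r-e,\ m(\delta+e)\,].$$

Family (D) then follows by taking a direct sum.

The novelty of Theorem 1 lies in its proof, since the benchmark route also reaches these parameters. The two separate gluing theorems of [3] and [4], with the matrix arguments behind them, are replaced by the one-line identity (4) below. One polynomial, $X^e-X-c$, serves for both group sizes. It is found by the pigeonhole principle, so even the existence of irreducible polynomials is not needed.

The idea of taking multiples of a polynomial without roots is from [6]. Imposing checks on weighted sums of blocks is the idea behind integrated interleaved codes [7, 8].

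The second contribution is that (E) is false for every choice of its parameters. The theorems of [1] therefore cannot be proved exactly as printed, and (A)–(D) are precisely their true part.

**Theorem 2.** *Let $q\ge4$ be even, $N\ge1$ and $e\in\{1,3\}$, with $q\ge8$ if $e=3$. The largest minimum distance of a $(q-1,4)$-LRC over $\mathbb F_q$ of length $N(q+2)$ and dimension $N(q-1)-e$ is exactly $3+e$.*

The case $q=4$ also falls within the classification of optimal quaternary LRCs in [10]. The upper bound in Theorem 2 for $q>4$ is the only place where we rely on results beyond elementary algebra and the Singleton bound.

## 2. Proof of Theorem 1

**The code.** If $e=0$, put $g=1$. If $e\ge2$, the map $x\mapsto x^e-x$ on $F$ takes the same value at $0$ and $1$, so it misses some $c\in F$. Put
$$g=X^e-X-c .$$
In both cases $g$ has degree $e$ and no root in $F$.

Let $P$ be the space of polynomials $f=a_0+\dots+a_{r-1}X^{r-1}$ over $F$. Define $\operatorname{ev}(f)\in F^L$ by
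$$\operatorname{ev}(f)=\big((f(x))_{x\in F},\,a_{r-1}\big),\qquad\text{with $a_1$ appended if $L=q+2$.}$$

Choose $y_1,\dots,y_N\in F$, distinct if $m>1$. For $(f_1,\dots,f_N)\in P^N$ put $S_\ell=\sum_i y_i^\ell f_i$, with the convention $0^0=1$. The code $C$ consists of the words $(\operatorname{ev}f_1,\dots,\operatorname{ev}f_N)$ for which
$$S_\ell=0\quad(0\le \ell<m-1),\qquad g\mid S_{m-1}. \tag{2}$$
For $m=1$, the only condition is $g\mid f_1+\dots+f_N$.

**One block.** We claim that every nonzero $f\in P$ satisfies
$$\operatorname{wt}(\operatorname{ev}f)\ge\delta,\qquad\text{and}\qquad \operatorname{wt}(\operatorname{ev}f)\ge\delta+e\ \text{ if } g\mid f. \tag{3}$$
Equivalently, $\operatorname{ev}f$ has at most $r-1$ zero entries, and at most $r-1-e$ if $g\mid f$.

Suppose $f=g\varphi$. The roots of $f$ in $F$ are those of $\varphi$. Moreover $\deg\varphi\le r-1-e$, with strict inequality if $a_{r-1}=0$. So at most $r-1-e$ of the first $q+1$ entries vanish. The same count with $1$ in place of $g$ gives at most $r-1$ for any nonzero $f$.

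This proves (3) unless $L=q+2$ and $a_1=0$. In that case $f=a_0+a_2X^2$. Squaring is bijective on $F$, so exactly one of the first $q+1$ entries vanishes. There are thus $2=r-1$ zeros in all. If $e=2$, such an $f$ is not a multiple of $X^2-X-c$, so (3) holds here too.

By (3), $\operatorname{ev}$ is injective and the $N$ blocks are repair groups for $C$.

**Distance.** Take a nonzero codeword and let $I=\{i:f_i\ne0\}$. If $|I|>m$, its weight is at least $(m+1)\delta\ge m(\delta+e)$.

Suppose $|I|\le m$. For $i_0\in I$, let $\pi(Y)=\prod_{i\in I\setminus\{i_0\}}(Y-y_i)$. This polynomial is monic of degree $|I|-1$, and $S_\ell=0$ for $\ell<|I|-1$. Hence
$$0\ne\pi(y_{i_0})f_{i_0}=\sum_{i=1}^N\pi(y_i)f_i=S_{|I|-1}. \tag{4}$$
By (2), this forces $|I|=m$ and $g\mid f_{i_0}$. Since $i_0\in I$ was arbitrary, (3) again gives weight at least $m(\delta+e)$.

**Dimension and optimality.** Conditions (2) amount to at most $(m-1)r+e$ linear equations on $P^N$. Therefore
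$$\dim C\ge k_0:=(N-m+1)r-e>0 .$$
We have $\lceil k_0/r\rceil=N-m+1$, so at $k=k_0$ the right side of (1) is $(m-1)L+\delta+e$. This equals $m(\delta+e)$, because either $m=1$ or $L=\delta+e$. The right side of (1) strictly decreases with $k$. Hence $\dim C=k_0$, the distance is exactly $m(\delta+e)$, and $C$ is optimal. ∎

**Example.** Over $\mathbb F_5$, take nine polynomials of degree at most $2$ whose sum is a multiple of $X^2-X-3$. Record the five values and the $X^2$-coefficient of each. This is an optimal $(3,4)$-LRC with the parameters $[54,25,6]$ of [1, Examples 4.10(1)].

## 3. Families (A)–(D)

**(A).** Take $L=q+1$ and $m=1$ in Theorem 1. In both cases $e$ is even and $0\le e<r$. It remains to check $e\le\delta$ when $e\neq0$. We have
$$2(z-t)\le q-2z+1\iff 2t\ge4z-q-1,$$
$$2(u-v)\le q-2u\iff 2v\ge4u-q,$$
and the inequalities on the right are the hypotheses of (A).

**(B).** Take $(L,r)=(q+2,3)$, $m=1$ and $e\in\{0,2\}$.

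**(C).** Take $(L,r)=(q+2,3)$, $e=2$ and $m=N-j$. The condition $me\le\delta$ is $j\ge N-q/2$. The dimension is $3(j+1)-2=3j+1$, and the distance is $(N-j)(q+2)$.

**(D).** This is the direct sum given in [4]. Let $H=\operatorname{ev}(P)$ for $(L,r)=(q+2,3)$. By (3), no nonzero word of $H$ has three zeros, so any three columns of a generator matrix of $H$ are independent. Thus $H^\perp$ has dimension $q-1$ and distance at least $4$. The direct sum $(H^\perp)^N$ is a $(q-1,4)$-LRC of distance at least $4$, and the right side of (1) equals $4$. ∎

In particular, (A), (B) and (D) hold for every $N\ge1$, and (C) holds for every $N\le q$. Theorem 1 also allows even $r$ in odd characteristic, and odd $e\ge3$. Neither occurs in (A).

## 4. Family (E)

### 4.1 Shortening

The following standard argument is in the style of Cadambe and Mazumdar [9]. It does not assume that repair groups are disjoint.

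**Lemma 3.** *If there is an $(r,\delta)$-LRC with parameters $[n,k,d]$ and $k>r$, then there is one with parameters $[n-L,\,k-r,\,\ge d]$.*

*Proof.* Call the code $C$, and choose a repair group $R$ with $C|_R\ne0$. The Singleton bound gives $\dim C|_R\le|R|-\delta+1$. Adding a coordinate raises the dimension by at most one, so
$$\dim C|_T\le|T|-\delta+1\qquad\text{for every }T\supseteq R .$$
Taking all coordinates shows that $n\ge k+\delta-1>L$. We may therefore choose $T\supseteq R$ with $|T|=L$, and then $\dim C|_T\le r$.

The codewords vanishing on $T$ contain a subspace of dimension $k-r$. Delete the coordinates in $T$ from this subspace. Weights are unchanged, and each repair group $R'$ of $C$ gives a repair group $R'\setminus T$. ∎

Applying the lemma $\lceil k/r\rceil-1$ times and then the Singleton bound proves (1).

### 4.2 An elementary counterexample

For $q=4$ and $e=1$, family (E) asserts the existence of $(3,4)$-LRCs with parameters $[6N,3N-1,5]_4$. One instance is $[12,5,5]_4$. Another is the code $[576,287,5]_4$ in the last row of [1, Table 2].

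Applying Lemma 3 to such a code $N-1$ times gives a $[6,2,\ge5]_4$ code. Its $15$ nonzero words have total weight at least $75$. But each of the six coordinates is nonzero in at most $12$ words, so the total weight is at most $72$. This is a contradiction.

The gap in [1] is in the proof of Proposition 4.8, in the case $\Delta=\Delta_2^\perp$. That proof assumes that dividing a polynomial by $X$ does not increase the weight of its evaluation vector. However, $X=0$ is among the evaluation points, and division can turn a zero there into a nonzero value.

### 4.3 Proof of Theorem 2

An *arc* in $\mathrm{PG}(s-1,q)$ is a set of points any $s$ of which are linearly independent. We use three published results.

1. For even $q\ge4$, an arc in $\mathrm{PG}(3,q)$ has at most $q+1$ points (Casse [11]).
2. For even $q\ge8$, every arc of $q+1$ points in $\mathrm{PG}(4,q)$ is a normal rational curve (Casse and Glynn [12]).
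3. Let $q+1\ge s+3\ge6$. If every arc of $q+1$ points in $\mathrm{PG}(s-1,q)$ is a normal rational curve, then an arc in $\mathrm{PG}(s,q)$ has at most $q+1$ points (Kaneta and Maruta [13]; see also [14, §6]).

**Upper bound.** Suppose the distance is at least $4+e$. Applying Lemma 3 $N-1$ times gives a code with parameters $[q+2,\,q-1-e,\,\ge4+e]$. Its parity-check matrix has $3+e$ rows, and any $3+e$ columns are independent. The columns therefore form an arc of $q+2$ points in $\mathrm{PG}(2+e,q)$. For $e=1$ this contradicts result 1. For $e=3$ it contradicts results 2 and 3 with $s=5$.

**Attainment for $e=1$.** Any subcode of codimension one in $(H^\perp)^N$ has the required dimension and locality, and has distance at least $4$.

**Attainment for $e=3$.** Let $K=\operatorname{ev}(P)$ for $(L,r)=(q+1,5)$. By (3), no nonzero word of $K$ has five zeros. As in the proof of (D), it follows that $K^\perp$ is a $[q+1,\,q-4,\,\ge6]$ code.

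Let $g=X^2-X-c$ have no root in $F$, and put $w=((g(x))_{x\in F},1)$. All entries of $w$ are nonzero. Write $*$ for the coordinatewise product. If $f=a_0+a_1X+a_2X^2$, the word of $K$ given by $gf$ is
$$w*\big((f(x))_{x\in F},\,a_2\big).$$
Consequently
$$B=\{(w*b,\,0):b\in K^\perp\}$$
is orthogonal to $H$. So $B$ is a subcode of $H^\perp$ of codimension $3$ and distance at least $6$.

Now consider
$$\{(c_1,\dots,c_N)\in(H^\perp)^N:\ c_1+\dots+c_N\in B\}.$$
This is a $(q-1,4)$-LRC of dimension $N(q-1)-3$. A word with exactly one nonzero block has weight at least $6$, since that block lies in $B$. A word with two or more nonzero blocks has weight at least $8$. The distance is therefore at least $6=3+e$. ∎

## References

[1] C. Galindo, F. Hernando, H. Martín-Cruz, *Optimal $(r,\delta)$-LRCs from monomial-Cartesian codes and their subfield-subcodes*, arXiv:2205.01485. Journal version: Des. Codes Cryptogr. (2024), doi:10.1007/s10623-024-01403-z.

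[2] N. Prakash, G. M. Kamath, V. Lalitha, P. V. Kumar, *Optimal linear codes with a local-error-correction property*, Proc. IEEE ISIT 2012.

[3] G. Luo, M. F. Ezerman, S. Ling, *Three new constructions of optimal locally repairable codes from matrix-product codes*, IEEE Trans. Inform. Theory 69 (2023), 75–85; arXiv:2109.13692.

[4] Y. Wang, S. Yang, *Explicit constructions of optimal $(r,\delta)$-locally repairable codes*, arXiv:2304.14011.

[5] M. Cao, K. Zhou, *Optimal quantum $(r,\delta)$-locally repairable codes from matrix-product codes*, arXiv:2508.03597.

[6] M. F. Ezerman, S. Jitman, H. M. Kiah, S. Ling, *Pure asymmetric quantum MDS codes from CSS construction: a complete characterization*, arXiv:1006.1694.

[7] M. Hassner, K. Abdel-Ghaffar, A. Patel, R. Koetter, B. Trager, *Integrated interleaving – a novel ECC architecture*, IEEE Trans. Magn. 37 (2001), 773–775.

[8] M. Blaum, S. R. Hetzler, *Extended product and integrated interleaved codes*, IEEE Trans. Inform. Theory 64 (2018), 1497–1513.

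[9] V. R. Cadambe, A. Mazumdar, *Bounds on the size of locally recoverable codes*, IEEE Trans. Inform. Theory 61 (2015), 5787–5794.

[10] L. Xu, Z. Zhou, J. Zhang, S. Mesnager, *Optimal quaternary $(r,\delta)$-locally recoverable codes: their structures and complete classification*, arXiv:2112.02569.

[11] L. R. A. Casse, *A solution to Beniamino Segre's "Problem $I_{r,q}$" for $q$ even*, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 46 (1969), 13–20.

[12] L. R. A. Casse, D. G. Glynn, *On the uniqueness of $(q+1)_4$-arcs of $\mathrm{PG}(4,q)$, $q=2^h$, $h\ge3$*, Discrete Math. 48 (1984), 173–186.

[13] H. Kaneta, T. Maruta, *An elementary proof and an extension of Thas' theorem on $k$-arcs*, Math. Proc. Cambridge Philos. Soc. 105 (1989), 459–462.

[14] S. Ball, M. Lavrauw, *Arcs in finite projective spaces*, arXiv:1908.10772.
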